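\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\bm X}
\newcommand{\XX}{\mathbb X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\BB}{\mathbb B}
\newcommand{\w}{\mathsf w}
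\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\law}{Law}

\begin{document}

\title[Large deviations with rough common noise]{Large deviations for McKean--Vlasov particle systems with rough common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F10, 60L20, 60K35}
\keywords{McKean--Vlasov equation; Common noise; Large deviations.}

\begin{abstract}
We prove a large deviation principle for weakly interacting diffusions driven by a common rough path, where all coefficients depend on the state and on the empirical measure. It holds for every rough path, and yields the Dawson--G\"artner theorem conditionally on a Brownian common noise. The upper bound and a dimension-free concentration inequality need no ellipticity. The lower bound does: it fails for a system with smooth coefficients and a constant degenerate diffusion matrix, for almost every Brownian signal.
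\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $T>0$ and let $N$ particles in $\R^d$ move according to
\begin{equation}\label{eq:ps}
dY^i_t=b(Y^i_t,\mu^N_t)\,dt+\sigma(Y^i_t,\mu^N_t)\,dB^i_t+f(Y^i_t,\mu^N_t)\,d\X_t,
\qquad \mu^N=\frac1N\sum_{i=1}^N\delta_{Y^i},
\end{equation}
from independent initial positions of law $\lambda$. The $B^i$ are independent Brownian motions, and $\X$ is a deterministic $\alpha$-H\"older rough path, $\alpha\in(\frac13,\frac12]$, which acts on all particles at once. We view $\mu^N$ as a random probability measure on path space.

The equation for a single particle in the limit $N\to\infty$ was solved by Friz, Hocquet and L\^e \cite{FHL25}. They name particle approximation and controlled mean field dynamics as the intended uses of their theory. The two meet in the question of how unlikely it is for $\mu^N$ to look like anything other than its limit. Our answer is as follows.

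\begin{theorem*}
Let $b,\sigma$ be bounded and Lipschitz and let $f$ be smooth (Assumption~\ref{ass}). If $\sigma$ is uniformly elliptic, then for every $\X$ the measures $\mu^N$ satisfy a large deviation principle, whose good rate function is the cost of a controlled McKean--Vlasov equation (Theorem~\ref{thm:ldp}). The upper bound, and Gaussian concentration with a constant independent of $N$ (Theorem~\ref{thm:conc}), hold for any $\sigma$. The lower bound can fail when $\sigma$ is constant and degenerate and $X$ is a typical Brownian path (Theorem~\ref{thm:cex}).
\end{theorem*}

For $f=0$ the subject goes back to Tanaka \cite{Tan84} and to Dawson and G\"artner \cite{DG87}, where $\sigma$ does not depend on the measure. Budhiraja, Dupuis and Fischer \cite{BDF12} allow such dependence, under the hypothesis that the limit equation with a square integrable control has a unique solution. The entropic form of their rate function is studied in \cite{Fis14}.

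With common noise, the law of large numbers is well understood \cite{CF16,Nik24}, but much less is known about large deviations. The closest result is due to Delarue, Lacker and Ramanan \cite{DLR20}. They treat constant $\sigma$ and $f$, in which case a translation removes the common noise, and obtain a weak principle for the unconditioned law. Their concentration bounds assume $f=0$. Additive noise is also the setting of \cite{CDFM20}, while in \cite{BC22} the intensity of the common noise vanishes as $N\to\infty$. Work on mean field models with rough signals \cite{BCD21,BFS25,FGHT26,BHYY26} has addressed propagation of chaos, Fokker--Planck equations and games. We know of no earlier large deviation principle for a common noise of order one whose coefficient depends on the state and the measure.

There are two obstacles. First, \eqref{eq:ps} is in general singular with respect to systems of independent particles, so Sanov's theorem cannot be transferred by a change of measure. Second, the uniqueness hypothesis of \cite{BDF12} is false in general, even for smooth bounded coefficients (Remark~\ref{rem:nonunique}). A control of finite energy may be very large on a small fraction of the particles. These particles amplify a tiny perturbation of the mean field to order one. This creates a larger perturbation, which a larger fraction can amplify in turn. Infinitely many rounds fit into finite time and finite energy, and a rough signal supplies the amplification even when $\sigma$ is constant.

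We remove $\X$ by the flow that it generates on the space of measures. This is a mean field version of the Doss--Sussmann transformation, which was used for mixed rough and It\^o equations in \cite{CDFO13}. In the resulting It\^o system each particle feels all the Brownian motions. The extra noise is invisible in the law of large numbers, but it contributes to large deviations. The upper bound then follows the weak convergence method of \cite{DE97,BDF12}. For the lower bound we prescribe the velocities of the transformed particles and solve for the control, as in nondegenerate Freidlin--Wentzell theory. This requires inverting an integral operator, and the reverse flow provides the inverse. Uniqueness for the controlled equation is never used.

Our assumptions on $b$ and $\sigma$ are of the same Lipschitz type as in \cite{FHL25}. We ask for more derivatives of $f$, and we do not treat random coefficients. Whether a H\"ormander condition can replace ellipticity is left open.

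\medskip
{\bf Outline of the paper.} Section~\ref{sec:prelim} collects notation and classical facts, and Section~\ref{sec:main} states the results. The flow is built in Section~\ref{sec:flow} and composed with It\^o processes in Section~\ref{sec:comp}. Section~\ref{sec:proofs} contains the proofs of the theorems.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Frequently used notation}
Let $\cC=C([0,T];\R^d)$, with the uniform norm $\|\cdot\|$, and write $Y_{s,t}=Y_t-Y_s$ for the increments of a path. The sets $\cP=\cP(\R^d)$ and $\cP(\cC)$ of probability measures carry the distance
\[
\w(\mu,\nu)=\inf\big\{\E[1\wedge|\xi-\eta|]:\xi\sim\mu,\ \eta\sim\nu\big\},
\]
which metrizes weak convergence. The marginals of $\nu\in\cP(\cC)$ are $\nu_t$, and $H$ is relative entropy. Stochastic bases satisfy the usual conditions, and $\E_s=\E[\,\cdot\,|\cF_s]$. A tilde marks variables on a second basis, over which $\tilde\E$ integrates. Unless stated otherwise, they are copies of the variables without tilde. A \emph{control} is a progressive process $u$ with $\E\int_0^T|u_t|^2dt<\infty$.

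The large deviation upper and lower bounds with rate $I$ are
\[
\limsup_N\tfrac1N\log\PP(\mu^N\in F)\le-\inf_FI,\qquad
\liminf_N\tfrac1N\log\PP(\mu^N\in O)\ge-\inf_OI,
\]
for closed $F$ and open $O$. The rate is \emph{good} if its sublevel sets are compact. Put
\[
V_N(G)=-\tfrac1N\log\E e^{-NG(\mu^N)}.
\]
For good $I$, the upper bound follows if $\liminf V_N(G)\ge\inf(G+I)$ for all bounded Lipschitz $G$. The lower bound follows if $\limsup V_N(G)\le\inf(G+I)$ for all such $G$; see \cite[Section 1.2]{DE97}.

\subsection{Rough paths}\label{sec:rp}
We write $\mathscr C^\alpha$ for the space of $\alpha$-H\"older rough paths $\X=(X,\XX)$ over $\R^\ell$, not necessarily geometric, and $\rho_\alpha$ for its metric \cite{FH20}. Let $V$ be an $\ell$-tuple of vector fields on a Banach space, which together with its first six derivatives is bounded on bounded sets. A solution of $dy=V(y)d\X$ is a path with
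\begin{equation}\label{eq:davie}
y_{s,t}=V(y_s)X_{s,t}+(DV\,V)(y_s)\XX_{s,t}+O(|t-s|^{3\alpha}).
\end{equation}
We use the following standard facts \cite[Chapter 8]{FH20}, \cite{CL18}.

Solutions are unique, and they exist for a time that is bounded below when $y_0$ and $\X$ stay bounded. As long as a solution stays in a given bounded set, it is three times differentiable in its initial point. The solution and these derivatives, which solve linear equations, are then bounded, $\alpha$-H\"older in time, and Lipschitz in the initial point and in $\X$, with uniform constants. The same holds backwards in time, since the reversed solution is driven by the rough path with increments $(-X_{s,t},X_{s,t}^{\otimes2}-\XX_{s,t})$.

\subsection{Entropy on Wiener space}
Let $P$ be the law of $(\xi,B)$, where $\xi\sim P_0$ is independent of a finite-dimensional Brownian motion $B$. We recall two results of F\"ollmer; see \cite{Leo12,Leh13}.
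\begin{enumerate}[(E1)]
\item If $H(Q|P)<\infty$, there is a control $u$ such that $B-\int u\,dt$ is a $Q$-Brownian motion and $H(Q|P)=H(Q_0|P_0)+\frac12\E_Q\int_0^T|u|^2dt$. Here $Q_0$ is the law of $\xi$ under $Q$.
\item On any basis, let $B$ be a Brownian motion, $u$ a control and $\xi$ an $\cF_0$-measurable variable. Then
\[
H\Big(\law\big(\xi,B+\textstyle\int u\,dt\big)\,\Big|\,P\Big)\le H(\law\xi\,|P_0)+\frac12\E\displaystyle\int_0^T|u|^2dt .
\]
\end{enumerate}

\section{Assumptions and main results}\label{sec:main}

\subsection{Controlled equations with rough common noise}

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}[(a)]
\item The maps $b\colon\R^d\times\cP\to\R^d$ and $\sigma\colon\R^d\times\cP\to\R^{d\times d}$ are bounded and Lipschitz.
\item We have $f(x,\mu)=\mathsf f(x,\langle\mu,\varphi\rangle)$, where $E$ is a Banach space, $\varphi\in C^{10}_b(\R^d;E)$ and $\mathsf f\in C^{10}(\R^d\times E;\R^{d\times\ell})$. The function $\mathsf f$ and its derivatives are bounded on $\R^d\times K$ for every bounded $K\subset E$.
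\end{enumerate}
We call $\sigma$ \emph{elliptic} if it has a bounded inverse.
\end{assumption}

Part (b) covers smooth functions of finitely many smooth bounded statistics. It also covers $f(x,\mu)=\int k(x,y)\mu(dy)$ with $k\in C_b^\infty$: take $E=C^{11}_b$, $\varphi(y)=k(\cdot,y)$ and $\mathsf f(x,e)=e(x)$. No moment of $\lambda$ is required.

The Lions derivative of $f$ is $D_\mu f(x,\mu,y)=D_2\mathsf f(x,\langle\mu,\varphi\rangle)D\varphi(y)$. Set
\[
\Xi_{s,t}(x,\mu)=f(x,\mu)X_{s,t}+\Big(D_xf(x,\mu)f(x,\mu)+\int D_\mu f(x,\mu,y)f(y,\mu)\,\mu(dy)\Big)\XX_{s,t}.
\]

\begin{definition}
A family of $\cF_t$-measurable variables $J_{s,t}$, $s\le t$, is \emph{negligible} if
\[
\sum_{[s,t]}\big(\E|J_{s,t}|^2+\E|\E_sJ_{s,t}|\big)\to0
\]
as the mesh of a partition of $[0,T]$ tends to zero. We write $A\approx A'$ if $A-A'$ is negligible.
\end{definition}

Negligible families remain so after multiplication by uniformly bounded $\cF_s$-measurable factors. A process with negligible increments is constant, as one sees by splitting $J$ into $\E_sJ$ and a martingale difference.

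\begin{definition}\label{def:sol}
Let $\nu\in\cP(\cC)$ and let $u$ be a control. A continuous adapted process $Y$ solves
\begin{equation}\label{eq:ctrl}
dY_t=b(Y_t,\nu_t)\,dt+\sigma(Y_t,\nu_t)(dB_t+u_t\,dt)+f(Y_t,\nu_t)\,d\X_t
\end{equation}
if
\[
Y_{s,t}\approx\int_s^tb(Y_r,\nu_r)\,dr+\int_s^t\sigma(Y_r,\nu_r)(dB_r+u_r\,dr)+\Xi_{s,t}(Y_s,\nu_s).
\]
The solution is \emph{consistent} if $\law(Y)=\nu$. Solutions of \eqref{eq:ps} are defined by the same expansion for each $i$, with $u=0$ and with $\mu^N$ in place of $\nu$.
\end{definition}

The solutions of \cite{FHL21,FHL25} satisfy this expansion with a remainder such that $\|J_{s,t}\|_{L^2}=o(|t-s|^{1/2})$ and $\|\E_sJ_{s,t}\|_{L^\infty}=o(|t-s|)$. They are therefore solutions in our sense. The weaker form accommodates unbounded controls.

\subsection{Large deviations and concentration}
Define
\begin{equation}\label{eq:rate}
I^{\X}(\nu)=H(\nu_0|\lambda)+\inf\ \frac12\E\int_0^T|u_t|^2dt ,
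\end{equation}
where the infimum runs over all consistent solutions of \eqref{eq:ctrl}, on any basis, and $\inf\emptyset=\infty$.

\begin{theorem}[Large deviations]\label{thm:ldp}
Grant Assumption~\ref{ass}. Then \eqref{eq:ps} has a unique solution for every rough path. Let $\X_N\to\X$ in $\mathscr C^\alpha$, and let $\mu^N$ be the empirical measure of the system driven by $\X_N$.
\begin{enumerate}[(i)]
\item The rate $I^{\X}$ is good. Its only zero is the law of the unique consistent solution with $u=0$ and initial law $\lambda$.
\item The upper bound holds with rate $I^{\X}$. It remains valid if all initial positions are shifted by deterministic vectors $x_N\to0$.
\item If $\sigma$ is elliptic, the lower bound holds with rate $I^{\X}$.
\item If $I^{\X}(\nu)<\infty$, then \eqref{eq:ctrl} with this $\nu$, with $u=0$ and with initial law $\lambda$ has a unique solution. Its law $P^\nu$ satisfies $I^{\X}(\nu)=H(\nu|P^\nu)$.
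\end{enumerate}
\end{theorem}

By (i) and (ii), $\mu^N$ converges to the McKean--Vlasov law with exponentially small error probabilities. Since $\X_N$ may vary, a diagonal argument shows in the elliptic case that $\X\mapsto\inf(G+I^{\X})$ is continuous for every bounded Lipschitz $G$.

\begin{theorem}[Concentration]\label{thm:conc}
Grant Assumption~\ref{ass}, and let $P^N\in\cP(\cC^N)$ be the law of \eqref{eq:ps} with arbitrary deterministic initial positions. Every $Q\in\cP(\cC^N)$ admits a coupling $(Y,\bar Y)$ with $P^N$ such that
\[
\E\sum_{i=1}^N\|Y^i-\bar Y^i\|^2\le C\,H(Q|P^N).
\]
The constant depends only on the coefficients, on $\alpha,T$ and on a bound for the norm of $\X$. In particular, for all $\nu\in\cP(\cC)$ and $\varepsilon>0$,
\[
\PP\big(\w(\mu^N,\nu)\ge\E\,\w(\mu^N,\nu)+\varepsilon\big)\le e^{-N\varepsilon^2/C}.
\]
\end{theorem}

Ellipticity cannot be dropped from Theorem~\ref{thm:ldp}(iii). Take $d=2$, $\ell=1$, $T=1$ and write $x=(p,q)$. Let $\chi\in C_b^\infty(\R)$ satisfy $\chi(p)=p$ for $|p|\le1$, put $m(\mu)=\int\sin^2(q/2)\,d\mu$, and consider
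\begin{equation}\label{eq:cex}
b=\big(0,(1+\cos q)\,m(\mu)\big),\qquad\sigma=\operatorname{diag}(1,0),\qquad f=\big(0,\chi(p)\sin q\big).
\end{equation}

\begin{theorem}[Failure without ellipticity]\label{thm:cex}
For Wiener-almost every $X$, with $\XX_{s,t}=\frac12X_{s,t}^2$, there are $c,C>0$ for which the system with coefficients \eqref{eq:cex} has the following properties.
\begin{enumerate}[(i)]
\item If all particles start at the origin, then $m(\mu^N_1)=0$ almost surely.
\item If all particles start at $(0,2\arctan\frac1N)$, then $\PP(m(\mu^N_1)\ge c)\ge e^{-CN}$ for large $N$.
\end{enumerate}
Consequently the lower bound with rate $I^{\X}$ is false for $\lambda=\delta_0$. If the two starting points are used for even and odd $N$ respectively, then $\mu^N$ satisfies no large deviation principle at speed $N$.
\end{theorem}

When $X$ is smooth, \eqref{eq:cex} is a system with additive noise and Lipschitz drift, for which the principle is known \cite{Tan84,CDFM20}. The failure is thus caused by the roughness of the signal.

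\subsection{From rough to Brownian common noise}
Let $W$ be a Brownian motion independent of the $B^i$ and of the initial positions, and let $\bm W$ be its It\^o lift.

\begin{corollary}
Grant Assumption~\ref{ass} with elliptic $\sigma$, and replace $d\X$ by the It\^o differential $dW$ in \eqref{eq:ps}. Almost surely, the conditional laws of $\mu^N$ given $W$ satisfy the large deviation principle with good rate $I^{\bm W}$.
\end{corollary}

\begin{proof}
For fixed $N$ we have a finite-dimensional equation with bounded Lipschitz coefficients in front of $dt$ and $dB$, and a $C_b^3$ coefficient in front of $dW$. By \cite{FLZ25}, the conditional law of its solution given $W$ is the law of the rough stochastic equation at $\X=\bm W$. Discard one null set for each $N$ and apply Theorem~\ref{thm:ldp}.
\end{proof}

\section{Rough flows on the space of measures}\label{sec:flow}

From now on Assumption~\ref{ass} is in force, and constants are uniform over bounded sets of rough paths.

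Let $\BB=C_b^3(\R^d;\R^d)$, and let $\cE$ be the completion of the finite signed measures in the norm $\|m\|=\sup\{\langle m,g\rangle:|g|_{C^3_b}\le1\}$. The set $\cP$ is bounded and convex in $\cE$, and $\|\mu-\nu\|\lesssim\w(\mu,\nu)$. The map $y\mapsto\delta_y\in\cE$ has two bounded Lipschitz derivatives $D\delta_y$, $D^2\delta_y$. By the Hahn--Banach theorem, $\langle m,g\rangle$ extends to a bounded bilinear map $\cE\times C_b^3(\R^d;E)\to E$. For a $\BB$-valued $C^3$ map $\psi$ defined near $\cP$ in $\cE$, put
\[
[\psi]=\sup_{\mu\in\cP}\sum_{k=0}^3\|D_m^k\psi(\mu)\|.
\]

\begin{lemma}\label{lem:flow}
There are maps $\Phi_{s,t}(x,\mu)=x+\psi_{s,t}(\mu)(x)$, for $s,t\in[0,T]$ in either order, with $\psi_{s,s}=0$ and the following properties.
\begin{enumerate}[(i)]
\item $\Phi_{r,t}\big(\Phi_{s,r}(x,\mu),\Phi_{s,r}(\cdot,\mu)_\#\mu\big)=\Phi_{s,t}(x,\mu)$ for all $s,r,t$.
\item $|\Phi_{s,t}(x,\mu)-x-\Xi_{s,t}(x,\mu)|\lesssim(t-s)^{3\alpha}$ for $s\le t$.
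\item $[\psi_{s,t}]+[\psi_{0,t}-\psi_{0,s}]+[\psi_{t,0}-\psi_{s,0}]\lesssim|t-s|^\alpha$ and $[\psi^{\X}_{s,t}-\psi^{\bar\X}_{s,t}]\lesssim\rho_\alpha(\X,\bar\X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\BB\times\cE$ consider
\[
V(\psi,m)=\Big(\mathsf f\big(\id+\psi,\langle m,\varphi\circ(\id+\psi)\rangle\big),\,0\Big).
\]
Composition with a $C^{10}_b$ function is six times differentiable on $C^3_b$, with derivatives bounded on bounded sets. Hence Section~\ref{sec:rp} applies to $V$. Let $(\psi_{s,t}(m),m)$ be the solution at time $t$ that starts from $(0,m)$ at time $s$. It exists for $|t-s|\le h$, with $h>0$ uniform over $m\in\cP$.

Let $\theta=\Phi_{s,r}(\cdot,\mu)$. The continuous affine map $\psi\mapsto(\id+\psi)\circ\theta-\id$ of $\BB$ carries $V(\cdot,\theta_\#\mu)$ to $V(\cdot,\mu)$, and so it carries solutions to solutions. This allows us to continue the solutions, and uniqueness gives (i). In particular $\Phi_{s,t}(\cdot,\mu)$ is a composition of at most $T/h+1$ maps whose differences from the identity are bounded in $\BB$. The solution therefore exists on $[0,T]$ and stays bounded, uniformly in $\mu$.

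Now (ii) is \eqref{eq:davie} at $\psi=0$, evaluated at $x$, and (iii) follows from the regularity recalled in Section~\ref{sec:rp}. For the dependence on the starting time, observe that the solution started at $t$ passes at time $s$ through $(\psi_{t,s}(m),m)$, where $[\psi_{t,s}]\lesssim|t-s|^\alpha$.
\end{proof}

Write $\Phi_t=\Phi_{0,t}$ and $\Psi_t=\Phi_{t,0}$. For $g\in\{\Phi,\Psi\}$ let $D_\mu g_t(x,\mu,y)=D_mg_t(x,\mu)[D\delta_y]$. By Lemma~\ref{lem:flow}(iii), the functions
\[
D_xg,\quad D_x^2g,\quad D_\mu g,\quad D_xD_\mu g,\quad D_yD_\mu g,\quad D_m^2g[D\delta_y,D\delta_y]
\]
are \emph{regular}. By this we mean bounded, Lipschitz in $(x,\mu,y,\X)$ and $\alpha$-H\"older in $t$.

For a random variable $\xi$ on any probability space, define the bounded operator
\[
\mathbf Dg_t(\xi)v=D_xg_t(\xi,\law\xi)\,v+\tilde\E\big[D_\mu g_t(\xi,\law\xi,\tilde\xi)\,\tilde v\big]
\]
on $L^2$. By (i), the maps $\xi\mapsto\Psi_t(\xi,\law\xi)$ and $\zeta\mapsto\Phi_t(\zeta,\law\zeta)$ are inverse to each other. Differentiating along bounded directions, and using their density in $L^2$, we get
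\begin{equation}\label{eq:inv}
\mathbf D\Psi_t(\xi)^{-1}=\mathbf D\Phi_t(\zeta),\qquad\zeta=\Psi_t(\xi,\law\xi).
\end{equation}
Differentiating (i) in $x$ alone shows that the matrix $D_x\Psi_t$ is invertible too. We regard an $N$-tuple of points as a random variable on $\{1,\dots,N\}$ with the uniform measure, so that \eqref{eq:inv} also applies to particle configurations.

Finally, for $\pi\in\cP(\cC)$ let $\cT^{\X}\pi$ be the image of $\pi$ under $z\mapsto(\Phi_t(z_t,\pi_t))_{t\le T}$. This is a Lipschitz bijection of $\cP(\cC)$, whose Lipschitz inverse is defined in the same way from $\Psi$. It preserves initial marginals, and $\w(\cT^{\X}\pi,\cT^{\bar\X}\pi)\lesssim\rho_\alpha(\X,\bar\X)$.

\section{Composition lemmas}\label{sec:comp}

An \emph{input} is a process $S=\int v\,dt+M$, where $v$ is a control and $M$ is a Brownian integral with bounded integrand. We write $d\langle M\rangle=a\,dt$. A \emph{scheme} $(\xi,\eta,\Delta,S)$ consists of
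\begin{itemize}
\item a continuous adapted process $\xi$;
\item $\cF_s$-measurable variables $\eta_{s,t}$ with $|\eta_{s,t}-\xi_s|\lesssim(t-s)^\alpha$;
\item an input $S$ and a family $\Delta_{s,t}\approx S_{s,t}$.
\end{itemize}

\begin{lemma}\label{lem:taylor}
Let $g\in\{\Phi,\Psi\}$, and let $(\xi,\eta,\Delta,S)$ and $(\tilde\xi,\tilde\eta,\tilde\Delta,\tilde S)$ be any two schemes. Then
\begin{multline}\label{eq:taylor}
g_t\big(\eta_{s,t}+\Delta_{s,t},\law(\tilde\eta_{s,t}+\tilde\Delta_{s,t})\big)-g_t\big(\eta_{s,t},\law\tilde\eta_{s,t}\big)\\
\approx\int_s^tD_xg_r\,dS_r+\int_s^t\Big(\tfrac12D_x^2g_r:a_r+\tilde\E\big[D_\mu g_r\,\tilde v_r+\tfrac12D_yD_\mu g_r:\tilde a_r\big]\Big)dr,
\end{multline}
where the derivatives are evaluated at $(\xi_r,\law\tilde\xi_r,\tilde\xi_r)$.

The same holds, without the terms involving the law, for schemes in $(\R^d)^N$ and the maps $g^N_t(y)=\big(g_t(y^i,\frac1N\sum_j\delta_{y^j})\big)_{i\le N}$.
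\end{lemma}

\begin{proof}
We drop the indices $s,t$ from $\eta$ and $\Delta$. All sums are over partitions whose mesh tends to zero. Put $\varrho(x)=|x|^2(1\wedge|x|)$. We have $\sum\E|\Delta-M_{s,t}|^2\to0$, $\E|M_{s,t}|^3\lesssim(t-s)^{3/2}$ and $\varrho(x+y)\lesssim|x|^3+|y|^2$. Hence
\[
\sum\E\varrho(\Delta)\to0.
\]
Let $Q=\Delta^{\otimes2}\mathbf 1_{|\Delta|\le1}$. Then $|Q|^2\le\varrho(\Delta)$, and $\sum\E|Q-M_{s,t}^{\otimes2}|\to0$ by the Cauchy--Schwarz inequality. Therefore $Q\approx\int_s^ta_r\,dr$. If $h$ has two bounded Lipschitz derivatives, then
\begin{equation}\label{eq:t2}
h(\eta+\Delta)-h(\eta)=Dh(\eta)\Delta+\tfrac12D^2h(\eta):Q+R,\qquad|R|+|R|^2\lesssim\varrho(\Delta).
\end{equation}

We shall also use that a bounded continuous coefficient evaluated at $(t,\eta,\law\tilde\eta)$ may be replaced by its value at $(r,\xi_r,\law\tilde\xi_r)$ inside integrals over $r\in[s,t]$. Indeed the difference tends to zero in $L^2(dr\otimes\PP)$, so the error is negligible by It\^o's isometry and the Cauchy--Schwarz inequality.

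Apply \eqref{eq:t2} to the second scheme with $h(y)=\delta_y$, and take expectations. For $m_{s,t}=\law(\tilde\eta+\tilde\Delta)-\law\tilde\eta$ this gives
\begin{equation}\label{eq:m}
\sum\Big\|m_{s,t}-\int_s^t\tilde\E\big[D\delta_{\tilde\xi_r}\tilde v_r+\tfrac12D^2\delta_{\tilde\xi_r}:\tilde a_r\big]dr\Big\|\to0.
\end{equation}
In particular $\sum\|m_{s,t}\|$ stays bounded and $\max\|m_{s,t}\|\to0$. Since $\cP$ is convex, the left side of \eqref{eq:taylor} equals
\[
h(\eta+\Delta)-h(\eta)+D_mg_t(\eta,\law\tilde\eta)[m_{s,t}]+O\big((1\wedge|\Delta|)\|m_{s,t}\|+\|m_{s,t}\|^2\big),
\]
where now $h=g_t(\cdot,\law\tilde\eta)$. The last term is negligible. Inserting \eqref{eq:t2} and \eqref{eq:m} proves \eqref{eq:taylor}. For $g^N$, which has two bounded Lipschitz derivatives, only \eqref{eq:t2} is needed.
\end{proof}

We now define the transformed coefficients. Given $z,z'\in\R^d$ and $\pi\in\cP$, let $x=\Phi_t(z,\pi)$, $y=\Phi_t(z',\pi)$ and $\mu=\Phi_t(\cdot,\pi)_\#\pi$. With $a=\sigma\sigma^\top$, and with the derivatives of $\Psi_t$ evaluated at $(x,\mu)$ or $(x,\mu,y)$, set
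\begin{align*}
\gamma_t(z,\pi)&=D_x\Psi_t\,\sigma(x,\mu),\qquad\qquad\kappa_t(z,\pi,z')=D_\mu\Psi_t\,\sigma(y,\mu),\\
\beta_t(z,\pi)&=D_x\Psi_t\,b(x,\mu)+\tfrac12D_x^2\Psi_t:a(x,\mu)\\
&\qquad+\int\Big(D_\mu\Psi_t\,b(y,\mu)+\tfrac12D_yD_\mu\Psi_t:a(y,\mu)\Big)\mu(dy),\\
\beta'_t(z,\pi)&=D_xD_\mu\Psi_t|_{y=x}:a(x,\mu)+\frac12\int D_m^2\Psi_t[D\delta_y,D\delta_y]:a(y,\mu)\,\mu(dy).
\end{align*}
All four are regular. For a random variable or an $N$-tuple $Z$ with law $\pi$, put
\[
\Gamma_t(Z)u=\gamma_t(Z,\pi)\,u+\tilde\E\big[\kappa_t(Z,\pi,\tilde Z)\,\tilde u\big].
\]
Thus $\Gamma_t$ is multiplication by $\sigma$ followed by $\mathbf D\Psi_t$. If $\sigma$ is elliptic, then \eqref{eq:inv} gives
\begin{equation}\label{eq:Ginv}
\Gamma_t(Z)^{-1}v=\bar\gamma_t(Z,\pi)\,v+\tilde\E\big[\bar\kappa_t(Z,\pi,\tilde Z)\,\tilde v\big],
\end{equation}
with the regular kernels $\bar\gamma_t=\sigma(x,\mu)^{-1}D_x\Phi_t(z,\pi)$ and $\bar\kappa_t=\sigma(x,\mu)^{-1}D_\mu\Phi_t(z,\pi,z')$.

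\begin{proposition}\label{prop:conj}\leavevmode
\begin{enumerate}[(a)]
\item $Y$ solves \eqref{eq:ps} if and only if $Z^i_t=\Psi_t(Y^i_t,\mu^N_t)$ solves
\begin{equation}\label{eq:Zps}
dZ^i_t=\big(\beta_t+\tfrac1N\beta'_t\big)(Z^i_t,\pi^N_t)\,dt+\big(\Gamma_t(Z_t)\,dB_t\big)^i,\qquad\pi^N=\frac1N\sum_j\delta_{Z^j}.
\end{equation}
In that case $\mu^N=\cT^{\X}\pi^N$.
\item $Y$ is a consistent solution of \eqref{eq:ctrl} if and only if $Z_t=\Psi_t(Y_t,\law Y_t)$ solves
\begin{equation}\label{eq:Zmf}
dZ_t=\beta_t(Z_t,\pi_t)\,dt+\gamma_t(Z_t,\pi_t)\,dB_t+\Gamma_t(Z_t)u_t\,dt,\qquad\pi=\law(Z).
\end{equation}
In that case $\nu=\cT^{\X}\pi$.
\item Let $Z,u,\pi,\nu$ be as in (b). A process $Y'$ solves \eqref{eq:ctrl} with this $\nu$, a Brownian motion $B'$ and a control $u'$ if and only if $Z'_t=\Psi_t(Y'_t,\nu_t)$ solves
\begin{equation}\label{eq:Ztag}
dZ'_t=\beta_t(Z'_t,\pi_t)\,dt+\gamma_t(Z'_t,\pi_t)(dB'_t+u'_t\,dt)+\tilde\E\big[\kappa_t(Z'_t,\pi_t,\tilde Z_t)\tilde u_t\big]dt.
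\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (b). Let $\nu=\law(Y)$, and suppose that $Y_{s,t}\approx S_{s,t}+\Xi_{s,t}(Y_s,\nu_s)$ for some input $S$. By Lemma~\ref{lem:flow}(ii) we have $Y_t=\eta+\Delta$ with $\eta=\Phi_{s,t}(Y_s,\nu_s)$ and $\Delta\approx S_{s,t}$. By Lemma~\ref{lem:flow}(i),
\[
Z_s=\Psi_t(\eta,\law\eta),\qquad Z_t=\Psi_t\big(\eta+\Delta,\law(\eta+\Delta)\big).
\]
Apply Lemma~\ref{lem:taylor}, with a copy as the second scheme. Since a process with negligible increments is constant,
\begin{equation}\label{eq:dZ}
dZ=D_x\Psi_t\,dM+\mathbf D\Psi_t(Y_t)v\,dt+\tfrac12\big(D_x^2\Psi_t:a+\tilde\E[D_yD_\mu\Psi_t:\tilde a]\big)dt.
\end{equation}
For the input appearing in \eqref{eq:ctrl}, this is \eqref{eq:Zmf}.

Conversely, let $Z$ solve \eqref{eq:Zmf} and put $Y_t=\Phi_t(Z_t,\pi_t)$. Then
\[
Y_t-\Phi_{s,t}(Y_s,\nu_s)=\Phi_t(Z_t,\pi_t)-\Phi_t(Z_s,\pi_s).
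\]
Lemma~\ref{lem:taylor}, with $\eta=Z_s$ and $\Delta=Z_{s,t}$, shows that $Y_{s,t}\approx S_{s,t}+\Xi_{s,t}(Y_s,\nu_s)$ for some input $S$. So \eqref{eq:dZ} holds both for this input and for the one in \eqref{eq:ctrl}. Their martingale parts agree because $D_x\Psi_t$ is invertible, and then their drifts agree by \eqref{eq:inv}.

For (c), repeat the argument with the first scheme built from $Y'$ or $Z'$ and the second from $Y$ or $Z$. The terms under $\tilde\E$ are then prescribed, and only the invertibility of $D_x\Psi_t$ is needed.

For (a), repeat it with $\Phi^N$ and $\Psi^N$. The formula for $\beta'$ comes from
\[
\partial_{y^j}^2(\Psi^N_t)^i=\mathbf 1_{i=j}\big(D_x^2\Psi_t+\tfrac2ND_xD_\mu\Psi_t\big)+\tfrac1ND_yD_\mu\Psi_t+\tfrac1{N^2}D_m^2\Psi_t[D\delta_{y^j},D\delta_{y^j}].\qedhere
\]
\end{proof}

Equation \eqref{eq:Zps} is an It\^o equation with Lipschitz coefficients. This proves the well-posedness of \eqref{eq:ps} claimed in Theorem~\ref{thm:ldp}. Its solution is a measurable function of the initial positions and of $B$. By pathwise uniqueness, the same function gives the solution when $B$ is replaced by $B+\int u\,dt$ for a control $u$, since the law of the latter is absolutely continuous by (E2).

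\section{Proof of the main results}\label{sec:proofs}

\subsection{Compactness}
Let $(z,w,U)$ be the coordinates on $\cC^3$. Put $e(U)=\frac12\int_0^T|\dot U|^2dt$ if $U$ is absolutely continuous with $U_0=0$, and $e(U)=\infty$ otherwise. This function has compact sublevel sets.

Call $\Pi\in\cP(\cC^3)$ \emph{admissible} if $\langle\Pi,e\rangle<\infty$, $w$ is a Brownian motion in the canonical filtration, and $z$ solves \eqref{eq:Zmf} with $B=w$ and $u=\dot U$. We denote its first marginal by $\pi$. By Proposition~\ref{prop:conj}(b),
\begin{equation}\label{eq:IJ}
I^{\X}(\nu)=\inf\big\{H(\pi_0|\lambda)+\langle\Pi,e\rangle:\Pi\text{ admissible},\ \cT^{\X}\pi=\nu\big\}.
\end{equation}

\begin{lemma}\label{lem:compact}
Let $Z$ solve \eqref{eq:Zps} for $\X_N\to\X$, with $dB$ replaced by $dB+u\,dt$. Put $U=\int u\,dt$, and let $\Pi^N$ be the empirical measure of the triples $(Z^i,B^i,U^i)$. Suppose that $\sup_N\E\langle\Pi^N,e\rangle<\infty$ and that the measures $\E\pi^N_0$ are tight. Then the laws of $\Pi^N$ are tight, and every limit in law is almost surely admissible for $\X$.

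Likewise, a sequence of admissible laws with bounded energies and tight initial marginals is tight, and its limit points are admissible.
\end{lemma}

\begin{proof}
It suffices for tightness that the mean measures $\E\Pi^N$ be tight. Under them, $w$ is Brownian and $U$ has bounded mean energy. Moreover $z-z_0$ is the sum of a Brownian integral with bounded integrand and a path of bounded mean energy, because $\Gamma_t$ is bounded on $L^2$. This gives tightness, and also
\begin{equation}\label{eq:incr}
\frac1N\sum_i\E|Z^i_{s,t}|^2\lesssim t-s.
\end{equation}
Along a subsequence, by Skorokhod's theorem, we may assume that $\Pi^N\to\Pi$ almost surely and that $\langle\Pi^N,e\rangle$ converges almost surely to a finite limit. Then $\langle\Pi,e\rangle<\infty$.

Let $s<t$, let $g$ be a bounded continuous function of $(z,w,U)|_{[0,s]}$, and let $h\in C_b(\R^d)$ have mean zero under the law of $B^1_{s,t}$. The increments $B^i_{s,t}$ are independent of each other and of $\cF_s$. So $\langle\Pi^N,g\,h(w_{s,t})\rangle$ has second moment $O(1/N)$, and $\langle\Pi,g\,h(w_{s,t})\rangle=0$ almost surely. Using countably many such tests, we find that $w$ is almost surely a Brownian motion under $\Pi$.

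To identify the equation, let $t_k=kT/n$. Write $\beta_k,\gamma_k,\kappa_k$ for the coefficients associated with $\X$, evaluated at time $t_k$ and at $(z_{t_k},\pi_{t_k},z'_{t_k})$. Define
\begin{multline*}
D_n(\Pi)=\int1\wedge\max_{l\le n}\Big|z_{0,t_l}-\sum_{k<l}\Big(\beta_k\frac Tn+\gamma_k\,(w+U)_{t_k,t_{k+1}}\\
+\int\kappa_k\,U'_{t_k,t_{k+1}}\,\Pi(dz',dw',dU')\Big)\Big|\,d\Pi .
\end{multline*}
The increments of $U$ are uniformly integrable on each set $\{\langle\Pi,e\rangle\le M\}$, so $D_n$ is continuous on these sets. Hence $D_n(\Pi^N)\to D_n(\Pi)$ almost surely.

By regularity and \eqref{eq:incr}, the coefficients of \eqref{eq:Zps} at a time in $[t_k,t_{k+1}]$ differ from $\beta_k,\gamma_k,\kappa_k$ by $O(n^{-\alpha}+\rho_\alpha(\X_N,\X)+1/N)$, in root mean square over $\omega$ and the particles. The martingale $\frac1N\sum_j\int\kappa\,dB^j$ is $O(N^{-1/2})$ in $L^2$. The inequalities of Doob and Cauchy--Schwarz now give
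\[
\E D_n(\Pi^N)\lesssim n^{-\alpha}+\rho_\alpha(\X_N,\X)+N^{-1/2}.
\]
Thus $\E D_n(\Pi)\lesssim n^{-\alpha}$, and $\liminf_nD_n(\Pi)=0$ almost surely. Under $\Pi$ the sums in $D_n$ converge in probability, uniformly in time, to the integrals in \eqref{eq:Zmf}. Therefore $\Pi$ is admissible.

For admissible laws of bounded energy, the same estimates give tightness and $D_n\lesssim n^{-\alpha}$. The Brownian property passes to weak limits, and we conclude as before.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:ldp}(i)]
Bounded entropy implies tightness of the initial marginals, and both terms in \eqref{eq:IJ} are lower semicontinuous. By Lemma~\ref{lem:compact}, the admissible laws of cost at most $M$ form a compact set. So $I^{\X}$ is good, and the infimum in \eqref{eq:IJ} is attained when finite. Zero cost means $\pi_0=\lambda$ and $u=0$. In that case \eqref{eq:Zmf} is a McKean--Vlasov equation with bounded Lipschitz coefficients, and has a unique solution.
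\end{proof}

\subsection{The upper bound}

\begin{proof}[\bf Proof of Theorem~\ref{thm:ldp}(ii)]
Let $G$ be bounded and Lipschitz. Let $P$ be the law of the unshifted initial positions and of $(B^1,\dots,B^N)$, and define $Q$ by $dQ/dP\propto e^{-NG(\mu^N)}$. Then
\[
V_N(G)=\E_QG(\mu^N)+\tfrac1NH(Q|P),\qquad\tfrac1NH(Q|P)\le2|G|_\infty .
\]
Take $u$ from (E1). Under $Q$ the process $Z$ solves \eqref{eq:Zps} with $dB=d\hat B+u\,dt$, where $\hat B$ is a Brownian motion. Let $\Pi^N$ be the empirical measure of $(Z^i,\hat B^i,U^i)$. Then
\begin{equation}\label{eq:VN}
V_N(G)=\E_Q\big[G(\cT^{\X_N}\pi^N)+\langle\Pi^N,e\rangle\big]+\tfrac1NH(Q_0|\lambda^{\otimes N}).
\end{equation}
By superadditivity and convexity of entropy, the average of the one-particle marginals of $Q_0$ has bounded entropy with respect to $\lambda$. So Lemma~\ref{lem:compact} applies. Pass to a subsequence that realizes $\liminf V_N(G)$ and along which $\Pi^N\to\Pi$ in law.

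Write $H(\cdot|\lambda)=\sup_jL_j$, where $L_j(\mu)=\langle\mu,g_j\rangle-\log\langle\lambda,e^{g_j}\rangle$, the $g_j$ are bounded and Lipschitz, and $g_1=0$. Let $\hat\mu^N$ be the empirical measure of the unshifted initial positions. Since $\E_P\exp(N\max_{j\le k}L_j(\hat\mu^N))\le k$, the entropy inequality gives
\[
\tfrac1NH(Q_0|\lambda^{\otimes N})\ge\E_Q\max_{j\le k}L_j(\hat\mu^N)-\tfrac1N\log k.
\]
We have $\w(\hat\mu^N,\pi^N_0)\le|x_N|\to0$. Letting $N\to\infty$ and then $k\to\infty$, we see that the last term of \eqref{eq:VN} has lower limit at least $\E H(\pi_0|\lambda)$. By lower semicontinuity and \eqref{eq:IJ},
\[
\liminf_NV_N(G)\ge\E\big[G(\cT^{\X}\pi)+\langle\Pi,e\rangle+H(\pi_0|\lambda)\big]\ge\inf(G+I^{\X}).\qedhere
\]
\end{proof}

\subsection{The lower bound}

\begin{proof}[\bf Proof of Theorem~\ref{thm:ldp}(iii)]
Let $(\bar Z,B,u)$ solve \eqref{eq:Zmf} for $\X$, with $\law(\bar Z)=\pi$ and $H(\pi_0|\lambda)<\infty$. Put $v_t=\Gamma_t(\bar Z_t)u_t$. Take independent copies $(\bar Z^i,B^i,u^i,v^i)$, and let $\bar\pi^N$ be the empirical measure of $\bar Z^1,\dots,\bar Z^N$. Marking the coefficients associated with $\X_N$ by a superscript $N$, solve
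\begin{equation}\label{eq:track}
dZ^i_t=\big(\beta^N_t+\tfrac1N\beta'^N_t\big)(Z^i_t,\pi^N_t)\,dt+\big(\Gamma^N_t(Z_t)\,dB_t\big)^i+v^i_t\,dt,\qquad Z^i_0=\bar Z^i_0 .
\end{equation}
The unbounded terms $v^i$ cancel in $Z^i-\bar Z^i$. What remains has bounded Lipschitz coefficients, apart from a martingale of size $O(N^{-1/2})$. We have $\w(\pi^N_t,\bar\pi^N_t)^2\le\frac1N\sum_j|Z^j_t-\bar Z^j_t|^2$. Exchangeability, Doob's inequality and Gronwall's lemma therefore give
\begin{equation}\label{eq:conv}
\E\|Z^1-\bar Z^1\|^2\lesssim\int_0^T\E\,\w(\bar\pi^N_t,\pi_t)^2dt+\frac1N+\rho_\alpha(\X_N,\X)^2\longrightarrow0.
\end{equation}
In particular $\pi^N\to\pi$ in probability.

Now set $u^N_t=\Gamma^N_t(Z_t)^{-1}v_t$. Then \eqref{eq:track} is \eqref{eq:Zps} driven by $B+\int u^Ndt$. By \eqref{eq:Ginv},
\begin{align*}
u^{N,1}_t&=\bar\gamma^N_t(Z^1_t,\pi^N_t)\,v^1_t+\frac1N\sum_j\bar\kappa^N_t(Z^1_t,\pi^N_t,Z^j_t)\,v^j_t,\\
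u^1_t&=\bar\gamma_t(\bar Z^1_t,\pi_t)\,v^1_t+\tilde\E\big[\bar\kappa_t(\bar Z^1_t,\pi_t,\tilde{\bar Z}_t)\,\tilde v_t\big].
\end{align*}
We claim that $u^{N,1}\to u^1$ in $L^2(dt\otimes\PP)$. The kernels are bounded, and by \eqref{eq:conv} they converge in measure to $\bar\gamma_t(\bar Z^1_t,\pi_t)$ and $\bar\kappa_t(\bar Z^1_t,\pi_t,\bar Z^j_t)$. By exchangeability and dominated convergence against $|v^1|^2+|v^2|^2$, we may replace them by these limits. Conditionally on the first copy, the terms with $j\ge2$ are then independent and identically distributed. Their average differs from the $\tilde\E$ term by $O(\E|v_t|^2/N)$ in mean square. This proves the claim.

The entropy inequality and (E2) yield
\[
V_N(G)\le\E\,G(\cT^{\X_N}\pi^N)+H(\pi_0|\lambda)+\frac12\E\int_0^T|u^{N,1}_t|^2dt .
\]
The right side converges to $G(\cT^{\X}\pi)+H(\pi_0|\lambda)+\frac12\E\int_0^T|u_t|^2dt$. Taking the infimum over $(\bar Z,B,u)$ gives $\limsup V_N(G)\le\inf(G+I^{\X})$.
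\end{proof}

\subsection{Entropy form and concentration}

\begin{proof}[\bf Proof of Theorem~\ref{thm:ldp}(iv)]
Take any consistent solution with law $\nu$ and control $u$. By Proposition~\ref{prop:conj}(c), equation \eqref{eq:ctrl} with this $\nu$ and zero control is equivalent to \eqref{eq:Ztag} with $u'=0$. The coefficients of the latter are Lipschitz in $Z'$, with constant $C(1+\E|u_t|)\in L^2(dt)$. So it has a unique strong solution, which defines $P^\nu$.

The process $Z$ solves the same equation with $B'=B+\int u\,dt$. By (E2), and since entropy decreases under measurable maps,
\[
H(\nu|P^\nu)\le H(\nu_0|\lambda)+\tfrac12\E\int_0^T|u_t|^2dt .
\]
Taking the infimum gives $H(\nu|P^\nu)\le I^{\X}(\nu)$.

Conversely, realize the solution $Y'$ of law $P^\nu$ on Wiener space $P$, and let $dQ/dP=\frac{d\nu}{dP^\nu}(Y')$. Then $H(Q|P)=H(\nu|P^\nu)$, and $Y'$ has law $\nu$ under $Q$. With the control $u'$ given by (E1), $Z'$ solves \eqref{eq:Ztag} under $Q$. By Proposition~\ref{prop:conj}(c), $Y'$ is a consistent solution of \eqref{eq:ctrl}, and its cost is $H(Q|P)$.
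\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:conc}]
We use the coupling of \cite{DGW04}. Assume that $H(Q|P^N)<\infty$, and lift $Q$ to Wiener space through the density $\frac{dQ}{dP^N}(Y)$. By (E1), $Z$ solves \eqref{eq:Zps} with $dB=d\hat B+u\,dt$, where $\frac12\E\int|u|^2dt=H(Q|P^N)$. Let $\bar Z$ solve \eqref{eq:Zps} driven by $\hat B$, from the same point.

Give $(\R^d)^N$ the Euclidean norm. Since $\w(\frac1N\sum\delta_{z^i},\frac1N\sum\delta_{\bar z^i})\le|z-\bar z|/\sqrt N$, the drift of \eqref{eq:Zps} is Lipschitz uniformly in $N$. For the same reason
\[
\|\Gamma_t(z)-\Gamma_t(\bar z)\|_{\mathrm{HS}}\lesssim|z-\bar z|,\qquad|\Gamma_t(z)u|\lesssim|u|,
\]
uniformly in $N$. Apply Doob's inequality to each particle, sum over the particles and use Gronwall's lemma. This gives $\E\sum_i\|Z^i-\bar Z^i\|^2\lesssim\E\int|u|^2dt$. Since $\|Y^i-\bar Y^i\|\lesssim\|Z^i-\bar Z^i\|+\frac1N\sum_j\|Z^j-\bar Z^j\|$, the same bound holds for $Y-\bar Y$.

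For the last assertion, let $Q$ be $P^N$ conditioned on the event $A$ in question. The function $\w(\mu^N,\nu)$ is $N^{-1/2}$-Lipschitz for the norm $(\sum_i\|y^i\|^2)^{1/2}$. Hence $\varepsilon\le(CH(Q|P^N)/N)^{1/2}$, where $H(Q|P^N)=-\log\PP(A)$.
\end{proof}

\subsection{The degenerate example}

\begin{proof}[\bf Proof of Theorem~\ref{thm:cex}]
Write $Y^i=(B^i,q^i)$, where $B^i$ now denotes the first component of the $i$th Brownian motion. Put $R^i=\tan(q^i/2)$ and
\[
m_t=m(\mu^N_t)=\frac1N\sum_i\frac{(R^i_t)^2}{1+(R^i_t)^2}.
\]

\smallskip
\emph{Step 1: an explicit formula.} The flow $\Phi_t$ fixes $p$ and multiplies $\tan(q/2)$ by $e^{\chi(p)X_t}$. By Proposition~\ref{prop:conj}(a) and It\^o's formula, $\tilde R^i=e^{-\chi(B^i)X}R^i$ satisfies
\[
d\tilde R^i=e^{-\chi(B^i)X}m\,dt+\tilde R^i\big(-X\,d\chi(B^i)+\tfrac12X^2d\langle\chi(B^i)\rangle\big)
\]
as long as $|q^i|<\pi$. Solving this linear equation gives
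\begin{equation}\label{eq:R}
R^i_t=e^{A^i_t}\Big(R^i_0+\int_0^te^{-A^i_s}m_s\,ds\Big),\qquad A^i_t=\chi(B^i_t)X_t-\int_0^tX_s\,d\chi(B^i_s).
\end{equation}
Thus $q^i$ stays in $[0,\pi)$, and \eqref{eq:R} holds on all of $[0,1]$. If all particles start at the origin, then $q^i\equiv0$ by uniqueness, which proves (i). In case (ii) we have $R^i_0=1/N$.

\smallskip
\emph{Step 2: amplification at polynomial cost.} Let $I_k=[\frac1{2k+1},\frac1{2k}]$, and divide it into $k^5$ equal intervals. Let $h_k$ vanish outside $I_k$ and be, on each of these intervals, a tent of height $\frac12$. We choose the sign of each tent so that its integral against $dX$ is nonnegative. Then
\[
\int_0^1|\dot h_k|^2dt=k^{10}/|I_k|\le6k^{12}.
\]
Under Wiener measure, $\int h_k\,dX$ is the sum of the absolute values of $k^5$ independent centred Gaussian variables of variance $|I_k|/(12k^5)$. Its mean is of order $k^{3/2}$ and its variance is at most $1$. By Chebyshev's inequality and the Borel--Cantelli lemma, for almost every $X$ there is $k_0\ge1$ such that
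\[
\int h_k\,dX\ge2k\qquad\text{for all }k\ge k_0.
\]
Fix such an $X$, and enlarge $k_0$ so that $e^{2k-2}2^{-k-3}\ge12k^2$ for $k\ge k_0$.

Let $\Lambda_t(B)=B_tX_t-\int_0^tX\,dB$ and $K=\{\|B\|\le\frac12,\ \|\Lambda(B)\|\le1\}$. The pair $(B,\Lambda(B))$ is a centred Gaussian element of a separable Banach space, so $c_0=\PP(K)>0$. Since $K$ is symmetric, the Cameron--Martin formula gives
\[
\PP(B^i-h_k\in K)\ge c_0\,e^{-3k^{12}}.
\]
On this event $\|B^i\|\le1$, and so $A^i_t=\Lambda_t(B^i-h_k)+\int_0^th_k\,dX$. Hence
\begin{equation}\label{eq:A}
|A^i_t|\le1\quad\text{for }t\le\tfrac1{2k+1},\qquad A^i_t\ge2k-1\quad\text{for }t\ge\tfrac1{2k}.
\end{equation}

\smallskip
\emph{Step 3: the cascade.} Let $n=\lfloor\log_2N\rfloor\ge k_0$. For $k_0\le k\le n$ choose disjoint groups $G_k$ of $\lfloor2^{-k}N\rfloor\ge2^{-k-1}N$ particles. Consider the event that $B^i-h_k\in K$ for all these $k$ and all $i\in G_k$. By independence its probability is at least
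\[
\exp\Big(-N\sum_{k\ge1}2^{-k}\big(3k^{12}+\log(1/c_0)\big)\Big)=e^{-CN}.
\]
We show by downward induction on $k$ that, on this event, $R^i_t\ge1$ for $i\in G_k$ and $t\ge\frac1{2k}$.

For $k=n$, \eqref{eq:R} and \eqref{eq:A} give $R^i_t\ge e^{2n-1}/N\ge1$. Suppose the claim holds for $k+1$. Then $m_s\ge2^{-k-3}$ on $[\frac1{2k+2},\frac1{2k+1}]$, an interval of length at least $1/(12k^2)$. So for $i\in G_k$ and $t\ge\frac1{2k}$,
\[
R^i_t\ge e^{2k-1}\cdot e^{-1}\cdot\frac{2^{-k-3}}{12k^2}\ge1.
\]
At $k=k_0$ we obtain $m_1\ge c:=2^{-k_0-2}$, which proves (ii).

\smallskip
\emph{Step 4: consequences.} The set $F=\{\nu:m(\nu_1)\ge c\}$ is closed and is contained in the open set $O=\{\nu:m(\nu_1)>0\}$. Apply Theorem~\ref{thm:ldp}(ii) with $\lambda=\delta_0$ and $x_N=(0,2\arctan\frac1N)$. Together with (ii) it gives
\[
\inf_OI^{\X}\le\inf_FI^{\X}\le C.
\]
By (i), $O$ has probability zero for the system started at the origin, so the lower bound fails. For the alternating sequence, a rate function would be infinite on $O$ by (i), and its infimum on $F$ would be at most $C$ by (ii). This is impossible.
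\end{proof}

\begin{remark}\label{rem:nonunique}
Step 4 produces a consistent solution of \eqref{eq:ctrl} that starts at the origin and has $q\not\equiv0$. The same Brownian motion and control also admit a consistent solution with $q\equiv0$. So the controlled McKean--Vlasov equation has more than one solution.

If $\sigma$ may depend on the state, no common noise is needed for this. Take $d=1$, $f=0$, $\sigma(q)=\sin q$ and $b(q,\mu)=(1+\cos q)m(\mu)+\frac12\sin q\cos q$. Then \eqref{eq:R} holds with $A^i=B^i$. Let $K=\{\|B\|\le1\}$, and let $h_k$ rise linearly from $0$ to $2k$ across $I_k$ and be constant elsewhere. Then \eqref{eq:A} holds at a cost polynomial in $k$, and Steps 3 and 4 apply. Both the uniqueness hypothesis and the conclusion of \cite{BDF12} can therefore fail for smooth bounded coefficients.
\end{remark}

\end{document}
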